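\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Fwd}{Fwd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\ot}{\otimes}
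\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\colim}{\varinjlim}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\title{The finitistic weak dimensions of coherent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Auslander and Buchsbaum, the finitistic weak dimension of a commutative Noetherian ring is the supremum of the depths of its localizations. We show that this formula fails for coherent rings, by an arbitrary amount. For every $n\in\{0,1,\ldots,\infty\}$ and in every prime characteristic, as well as in characteristic zero, we construct a zero-dimensional stably coherent local ring of finitistic weak dimension $n$. We also construct a one-dimensional coherent local domain, integral over a discrete valuation ring, of finitistic weak dimension $n+1$. In the positive direction, we prove the formula for coherent rings that locally have a dualizing complex. These include all finitely presented algebras over Pr\"ufer domains.
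\end{abstract}

\section{Introduction}

Let $R$ be a commutative ring. Its finitistic weak dimension $\Fwd(R)$ is the supremum of the flat dimensions $\fd_RL$, taken over all $R$-modules $L$ with $\fd_RL<\infty$. The basic theorem on this invariant is due to Auslander and Buchsbaum \cite{AB}; see also \cite{Bass}. If $R$ is Noetherian, then
\begin{equation}\label{eq:AB}
 \Fwd(R)=\sup\{\depth R_\p:\p\in\Spec R\}.
\end{equation}
In particular, $\Fwd(R)$ is at most the Krull dimension of $R$.

A ring is coherent if its finitely generated ideals are finitely presented. It is stably coherent if all its polynomial rings in finitely many variables are coherent. Depth is defined for coherent local rings, and the inequality $\geq$ in \eqref{eq:AB} is easy. The problem is the upper bound.

Upper bounds are known under Pr\"ufer-type conditions. Couchot \cite{Couchot} proved $\Fwd(R)\leq2$ for arithmetical rings, and Zhang \cite{Zhang} recently proved it for Gaussian rings. Zhang's example with value two has Krull dimension zero, so it violates \eqref{eq:AB}, but it is not coherent. The known results for coherent rings follow the Noetherian pattern. Couchot's bound drops to one for coherent arithmetical rings. Coherent Gaussian rings have small finitistic dimension at most one \cite{Glaz05}. Coherent Pr\"ufer rings have weak global dimension $0$, $1$, or $\infty$ \cite{BG}, whereas every value occurs without coherence \cite{ZhangQ}. Hummel and Marley \cite{HM} extended the Auslander--Bridger depth formula to all coherent local rings. To our knowledge, no coherent ring violating \eqref{eq:AB} was known.

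We show that coherence imposes no bound on $\Fwd(R)$, even in Krull dimension zero.

\begin{theorem}\label{thm:main}
Let $k$ be a field that is not algebraic over a finite field, and let $n\in\{0,1,2,\ldots,\infty\}$.
\begin{enumerate}
\item There is a stably coherent local $k$-algebra $R$ of Krull dimension zero with $\Fwd(R)=n$.
\item There is a coherent local domain $D$, containing $k[t]_{(t)}$ and integral over it, with $\Fwd(D)=n+1$.
\end{enumerate}
The right side of \eqref{eq:AB} is $0$ for $R$ and $1$ for $D$.
\end{theorem}

A zero-dimensional ring is its own total ring of quotients, and hence a Pr\"ufer ring. Thus the Gaussian bound has no analogue for the next class in the hierarchy of \cite{BG}, even for local, stably coherent rings. The integral closure of $D$ is a Pr\"ufer domain, so part (ii) is unrelated to the failure of the Krull--Akizuki theorem for coherent domains found in \cite{TVN}.

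Our second result gives a hypothesis that restores the formula. Dualizing complexes are defined in Section~\ref{sec:dual}.

\begin{theorem}\label{thm:dual}
Let $R$ be a coherent ring such that $R_\m$ has a dualizing complex for every maximal ideal $\m$. Then \eqref{eq:AB} holds. In particular, it holds for every finitely presented algebra over a Pr\"ufer domain.
\end{theorem}

The difficulty in Theorem~\ref{thm:main} is to obtain coherence. The usual source of coherent rings is a direct limit along flat maps, but such a limit of Artinian local rings has finitistic weak dimension zero. We use nonflat maps with the property that \emph{every} module becomes Tor-independent of the rest of the system after one step.

The input is an Artinian ring $B$ with modules $X$ and $N$ whose last nonzero Tor is in degree $n$. Such modules were discovered by Jorgensen and \c Sega \cite{JS}, building on an example of Gasharov and Peeva \cite{GP}. We take infinitely many copies of $B$ and join consecutive copies by an $n$th syzygy of $N\ot_kX$. Vanishing of Tor above degree $n$ gives coherence. A nonzero class in degree $n$ is passed from each copy to the next, and produces a module of flat dimension $n$ in the limit. For finite-dimensional noncommutative algebras, a gap between the finitistic dimensions of large and small modules was first exhibited by Zimmermann Huisgen \cite{ZH}.

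Section~\ref{sec:prelim} contains two homological lemmas and the Artinian input. Section~\ref{sec:chain} constructs the ring and proves that it is coherent. Sections~\ref{sec:lower} and~\ref{sec:upper} compute its finitistic weak dimension, and Section~\ref{sec:domain} deforms it to a domain. Section~\ref{sec:dual} proves Theorem~\ref{thm:dual} and gives some consequences.

\section{Preliminaries}\label{sec:prelim}

Rings are commutative and unital unless stated otherwise. We fix the field $k$ of Theorem~\ref{thm:main} and an element $\alpha\in k^\times$ of infinite order. An unadorned tensor product is taken over $k$. For a module $\Lambda$ over a ring $A$, the trivial extension $A\ltimes\Lambda$ is the ring $A\oplus\Lambda$ with $\Lambda^2=0$.

\subsection{Coherence and depth}

We use the following standard facts from \cite[Chapter 2]{GlazBook}. A ring is coherent if and only if every finitely presented module has a resolution by finitely generated free modules. An algebra that is a finite free module over a coherent ring is coherent. So is a direct limit of coherent rings along flat maps. A module is called coherent if it is finitely generated and its finitely generated submodules are finitely presented; such modules are closed under extensions.

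For a coherent local ring $(R,\m)$ and a finitely generated ideal $J\subseteq\m$, put
\[
 \grade J=\inf\{i:\Ext^i_R(R/J,R)\ne0\},\qquad
 \depth R=\sup_J\,\grade J.
\]
For Noetherian rings this is the usual depth.

\begin{lemma}\label{lem:easy}
If $R$ is coherent, then $\Fwd(R)\geq\depth R_\p$ for every prime $\p$.
\end{lemma}
\begin{proof}
An $R_\p$-module has the same flat dimension over $R$ and over $R_\p$, so we may assume that $(R,\p)$ is local. Suppose $\grade J\geq g\geq1$, and let $G$ be a resolution of $R/J$ by finite free modules. The dual complex $0\to G_0^*\to\cdots\to G_g^*$ is a free resolution of its last cokernel $L$. Moreover $\Tor_g^R(L,R/J)=\Hom_R(R/J,R/J)\ne0$. Hence $\fd_RL=g$.
\end{proof}

\subsection{Two homological lemmas}

\begin{lemma}\label{lem:resolving}
Fix a module $Q$ and an integer $s\geq0$. Let $\mathcal C$ be the class of modules $Z$ with $\Tor_i(Q,Z)=0$ for all $i>s$. Let $K$ be a chain complex in nonnegative degrees whose terms and homology modules lie in $\mathcal C$. Then $dK_i$ and $K_i/dK_{i+1}$ lie in $\mathcal C$ for all $i$.
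\end{lemma}
\begin{proof}
The class $\mathcal C$ is closed under extensions and kernels of surjections. Let $Z_i$ be the module of $i$-cycles, so that $Z_0=K_0$. The equalities
\[
 dK_{i+1}=\ker(Z_i\to H_i(K)),\qquad Z_{i+1}=\ker(K_{i+1}\to dK_{i+1})
\]
show inductively that all modules of cycles and boundaries lie in $\mathcal C$. Now use the exact sequence $0\to H_i(K)\to K_i/dK_{i+1}\to dK_i\to0$.
\end{proof}

\begin{lemma}\label{lem:artin}
Let $U$ be an Artinian local ring, and let $\Phi$ be an exact functor from finitely generated $U$-modules to $R$-modules. Let $\fd_RL<\infty$ and $s\geq0$. If $\Tor_i^R(L,\Phi(Y))=0$ for all $i>s$ for one module $Y\ne0$, then the same holds for every $Y$.
\end{lemma}
\begin{proof}
Write $h_i=\Tor_i^R(L,\Phi(-))$, and let $\kappa$ be the residue field of $U$. By induction on length, $h_i(\kappa)=0$ implies $h_i=0$. We may therefore assume that there is a largest $m$ with $h_m(\kappa)\ne0$. Since $h_{m+1}=0$, the functor $h_m$ preserves monomorphisms. Every nonzero $Y$ contains a copy of $\kappa$, so $h_m(Y)\ne0$. Thus $m\leq s$.
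\end{proof}

\subsection{The Artinian input}

Put
\begin{equation}\label{eq:B}
 B=k[v,x,y,z]\big/\bigl(v^2,\ z^2,\ x^2,\ y^2,\ xy,\ (z+\alpha v)x,\ (z+v)y\bigr).
\end{equation}
This is a local algebra of dimension eight, with basis $1,v,x,y,z,vx,vy,vz$.

\begin{definition}
Let $n\geq1$ be an integer. An \emph{$n$-pair} is a pair $(X,N)$ of finitely generated $B$-modules such that $\Tor_n^B(X,N)\ne0$ and $\Tor_i^B(X,N)=0$ for all $i>n$.
\end{definition}

The next lemma is a version of the example of Jorgensen and \c Sega \cite{JS}. We include the short verification.

\begin{lemma}\label{lem:pair}
An $n$-pair exists for every $n\geq1$.
\end{lemma}
\begin{proof}
For $i\geq1$ let
\[
 d_i=\begin{pmatrix}v&\alpha^ix\\ y&z\end{pmatrix}:B^2\longrightarrow B^2.
\]
The relations give $d_id_{i+1}=0$. Multiplying the first column by $v,x,y,z$ and the second by $v,x$ gives the six independent vectors
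\[
 (0,vy),\quad(vx,0),\quad(vy,0),\quad(vz,-vy),\quad(\alpha^ivx,vz),\quad(0,-\alpha vx).
\]
Together with the two columns, they form a basis of the image of $d_i$. The image and kernel therefore both have dimension eight. Hence the $d_i$ form a free resolution of $X=\operatorname{coker}d_1$.

Let $N=k[\varepsilon]/(\varepsilon^2)$, where $v,y,z$ act as $\varepsilon$ and $x$ acts as $\alpha^{-n}\varepsilon$. Then
\[
 d_i\ot_BN=\varepsilon\begin{pmatrix}1&\alpha^{i-n}\\1&1\end{pmatrix}.
\]
Its rank $r_i$ over $k$ is one for $i=n$ and two otherwise. For $i\geq1$ we have $\dim_k\Tor_i^B(X,N)=4-r_i-r_{i+1}$, which proves the lemma.
\end{proof}

\section{A chain of trivial extensions and its coherence}\label{sec:chain}

Fix an integer $n\geq1$ and any $n$-pair $(X,N)$. Choose resolutions $G\to X$ and $H\to N$ by finite free $B$-modules. For $j\geq0$ let $B_j$ be a copy of $B$, with corresponding copies $X_j,N_j,G^j,H^j$. Define
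\begin{gather*}
 A_j=B_j\ot B_{j+1},\qquad F^j=H^j\ot G^{j+1},\qquad \Omega_j=F^j_n/dF^j_{n+1},\\
 \Lambda_j=\Omega_j\oplus A_j,\qquad C_j=A_j\ltimes\Lambda_j.
\end{gather*}
Thus $F^j$ is a free $A_j$-resolution of $N_j\ot X_{j+1}$, and $\Omega_j$ is its $n$th syzygy. The free summand of $\Lambda_j$ will be used for the upper bound.

Put $R_{[j,j]}=B_j$, and for $j<l$ put
\[
 R_{[j,l]}=C_j\ot_{B_{j+1}}C_{j+1}\ot_{B_{j+2}}\cdots\ot_{B_{l-1}}C_{l-1}.
\]
These are finite-dimensional local $k$-algebras with residue field $k$. The map $B_l\to C_l$ has a ring retraction, which kills $\Lambda_l$ and the maximal ideal of $B_{l+1}$. Hence $R_{[j,l]}\to R_{[j,l+1]}$ is a split injection. We use the following notation.
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$U_j$ & The initial segment $R_{[0,j]}$\\
$P_j$ & The tail $\colim_lR_{[j,l]}$\\
$R$ & The whole chain $P_0=\colim_jU_j$\\
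$R_j^\circ$ & The ring $U_j\ot P_{j+1}$\\
$T_j$ & The $P_j$-module $X_j\ot_{B_j}P_j$\\
\bottomrule
\end{tabular}
\end{center}
The ring $R$ is local of Krull dimension zero. For every $j$ it has the two descriptions
\begin{equation}\label{eq:cut}
 R=U_j\ot_{B_j}P_j=R_j^\circ\ltimes I_j,
 \qquad I_j=(R_j^\circ\ot_{A_j}\Omega_j)\oplus R_j^\circ.
\end{equation}
The second follows from the first and $P_j=C_j\ot_{B_{j+1}}P_{j+1}$.

For a $B_j$-module $M$ and a $B_{j+1}$-module $Y$, consider the complex
\[
 K^j(M,Y)=M\ot_{B_j}F^j\ot_{B_{j+1}}Y=(M\ot_{B_j}H^j)\ot(G^{j+1}\ot_{B_{j+1}}Y).
\]
Its terms are finite direct sums of copies of $M\ot Y$. Its degree $n$ term modulo boundaries is $M\ot_{B_j}\Omega_j\ot_{B_{j+1}}Y$. By the K\"unneth formula over $k$,
\begin{equation}\label{eq:kunneth}
 H_*(K^j(M,Y))=\Tor_*^{B_j}(M,N_j)\ot\Tor_*^{B_{j+1}}(X_{j+1},Y),
\end{equation}
naturally in $M$ and $Y$.

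\begin{lemma}[Tor independence]\label{lem:indep}
For all $j\geq0$ and $i>0$ the following hold.
\begin{enumerate}
\item $\Tor_i^{B_j}(X_j,P_j)=0$.
\item $\Tor_i^{B_j}(U_j,N_j)=0$.
\item $\Tor_i^{B_{j+1}}(M\ot_{B_j}C_j,P_{j+1})=0$ for every $B_j$-module $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), it suffices to replace $P_j$ by $R_{[j,l]}$. We use induction on $l-j$, the case $l=j$ being trivial. Put $Y=R_{[j+1,l]}$. As a $B_j$-module, $R_{[j,l]}$ is the direct sum of the free module $(B_j\ot Y)^2$ and $\Omega_j\ot_{B_{j+1}}Y$. By induction and \eqref{eq:kunneth}, the complex $K^j(B_j,Y)$ is a free $B_j$-resolution of a direct sum of copies of $N_j$. Its $n$th syzygy is $\Omega_j\ot_{B_{j+1}}Y$. Thus $\Tor_i^{B_j}(X_j,R_{[j,l]})$ is a direct sum of copies of $\Tor_{i+n}^B(X,N)=0$.

For (ii), use induction on $j$, starting from $U_0=B_0$. The $B_{j+1}$-module $U_{j+1}$ is the direct sum of a free module and $U_j\ot_{B_j}\Omega_j$. The complex $K^j(U_j,B_{j+1})$ shows that the latter is an $n$th syzygy of a direct sum of copies of $X_{j+1}$. We conclude as before.

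For (iii), the complex $K^j(M,B_{j+1})$ has free terms over $B_{j+1}$. Its homology modules are direct sums of copies of $X_{j+1}$. By (i), Lemma~\ref{lem:resolving} applies with $Q=P_{j+1}$ and $s=0$, and gives the required vanishing for $M\ot_{B_j}\Omega_j$. The remaining summand of $M\ot_{B_j}C_j$ is free.
\end{proof}

\begin{proposition}\label{prop:coherent}
The ring $S\ot R$ is coherent for every coherent $k$-algebra $S$. In particular, $R$ is stably coherent.
\end{proposition}
\begin{proof}
Let $M$ be a finitely presented $(S\ot R)$-module. It is extended from a finitely presented module $M_j$ over some $S\ot U_j$. Its extension to the next stage is $M_{j+1}=M_j\ot_{B_j}C_j$. The ring $S\ot U_{j+1}$ is coherent, so $M_{j+1}$ has a resolution $Q_\bullet$ by finite free $(S\ot U_{j+1})$-modules.

Apply Lemma~\ref{lem:indep}(iii) to $M_j$ and to $S\ot U_j$. It shows that $M_{j+1}$ and all the $Q_i$ have no higher Tor with $P_{j+1}$ over $B_{j+1}$. By Lemma~\ref{lem:resolving}, the same holds for all syzygies of $Q_\bullet$. Therefore $Q_\bullet\ot_{B_{j+1}}P_{j+1}$ is a resolution of $M$. By \eqref{eq:cut}, its terms are finite free $(S\ot R)$-modules.
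\end{proof}

\section{A module of flat dimension $n$}\label{sec:lower}

Every finitely generated proper ideal of $R$ is nilpotent and has grade zero, so Lemma~\ref{lem:easy} gives nothing. We replace the single dual complex in its proof by a direct system of dual complexes.

\subsection{The transition maps}

Choose a cycle of $G\ot_BH$ representing a nonzero class $\tau\in\Tor_n^B(X,N)$. Write it as $\zeta_0+\cdots+\zeta_n$, with $\zeta_i\in G_i\ot_BH_{n-i}$. Then
\begin{equation}\label{eq:cycle}
 (d\ot1)\zeta_{i+1}=\pm(1\ot d)\zeta_i\qquad(0\leq i<n).
\end{equation}
Fix $j$ and regard the $\zeta_i$ as elements of $G^j\ot_{B_j}H^j$. Let $\pi:F^j_n\to\Omega_j$ be the projection. Since $\pi$ kills boundaries,
\begin{equation}\label{eq:parts}
 \pi(dh\ot g)=\pm\pi(h\ot dg)\qquad(h\in H^j_{n-i+1},\ g\in G^{j+1}_i).
\end{equation}
The right side is zero when $i=0$. In both formulas the signs depend only on the degrees. Define $B_{j+1}$-linear maps
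\[
 \theta_i:G_i^{j+1}\longrightarrow G_i^j\ot_{B_j}\Omega_j,\qquad
 \theta_i(g)=\pm(1\ot\pi)(\zeta_i\ot g)\qquad(0\leq i\leq n).
\]
By \eqref{eq:cycle} and \eqref{eq:parts}, the signs can be chosen successively, starting with $+$ for $i=0$, so that $(d\ot1)\theta_i=\theta_{i-1}d$ for $1\leq i\leq n$.

For an $R$-module $Z$, let $E_j(Z)$ be the cochain complex
\[
 0\longrightarrow\Hom_{B_j}(G_0^j,Z)\longrightarrow\cdots\longrightarrow\Hom_{B_j}(G_n^j,Z)\longrightarrow0.
\]
Then $E_j(R)$ consists of finite free $R$-modules, and $E_j(Z)=E_j(R)\ot_RZ$. The module $\Omega_j$ acts on $Z$ through $C_j\to R$. For $\varphi:G_i^j\to Z$, let $\Theta_j(\varphi)$ be the composite of $\theta_i$ with
\[
 G_i^j\ot_{B_j}\Omega_j\longrightarrow Z,\qquad g\ot\lambda\longmapsto\lambda\varphi(g).
\]
This defines an $R$-linear map of complexes $\Theta_j:E_j(Z)\to E_{j+1}(Z)$, natural in $Z$.

\begin{lemma}[Vanishing with coefficients in $R$]\label{lem:vanish}
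The map $\Theta_j:E_j(R)\to E_{j+1}(R)$ is zero on cohomology in degrees $i<n$.
\end{lemma}
\begin{proof}
Let $\varphi:G_i^j\to R=R_j^\circ\oplus I_j$ be a cocycle. Since $\Omega_jI_j=0$, the element $\Theta_j(\varphi)$ depends only on the first component of $\varphi$. That component is again a cocycle, so we may assume that $\varphi$ takes values in $R_j^\circ$.

Put $w=(\varphi\ot1)\zeta_i\in R_j^\circ\ot_{B_j}H^j_{n-i}$. It is a cycle, by \eqref{eq:cycle} and $\varphi d=0$. As a $B_j$-module, $R_j^\circ$ is a direct sum of copies of $U_j$. Since $n-i>0$, Lemma~\ref{lem:indep}(ii) shows that $w$ is a boundary. Write $w=\sum_ar_a\ot dh_a$, with $r_a\in R_j^\circ$ and $h_a\in H^j_{n-i+1}$. For $g\in G_i^{j+1}$, equation \eqref{eq:parts} gives
\[
 \Theta_j(\varphi)(g)=\pm\sum_ar_a\pi(dh_a\ot g)=\pm\sum_ar_a\pi(h_a\ot dg).
\]
Thus $\Theta_j(\varphi)$ is a coboundary if $i>0$, and is zero if $i=0$.
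\end{proof}

\subsection{A class that survives along the chain}

\begin{lemma}[Nonvanishing with coefficients in $T_0$]\label{lem:survive}
One has $\colim_jH^0(E_j(T_0))\ne0$.
\end{lemma}
\begin{proof}
The map $\theta_0$ induces a $B_{j+1}$-linear map $\iota_j:X_{j+1}\to X_j\ot_{B_j}\Omega_j$. With $K=K^j(X_j,B_{j+1})$, formula \eqref{eq:kunneth} gives an exact sequence
\[
 0\longrightarrow\Tor_n^B(X,N)\ot X_{j+1}\longrightarrow X_j\ot_{B_j}\Omega_j\longrightarrow dK_n\longrightarrow0.
\]
The image of $\zeta_0$ in $X\ot_BH_n$ is a cycle representing $\tau$. Hence $\iota_j(\xi)=\tau\ot\xi$. In particular $\iota_j$ is injective. Its cokernel contains a direct sum of copies of $X_{j+1}$, with quotient $dK_n$. By Lemmas~\ref{lem:indep}(i) and~\ref{lem:resolving}, this cokernel has no higher Tor with $P_{j+1}$. We therefore obtain a $P_{j+1}$-linear injection
\[
 T_{j+1}\xrightarrow{\ \iota_j\ot1\ }X_j\ot_{B_j}\Omega_j\ot_{B_{j+1}}P_{j+1}\subseteq T_j.
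\]
The last inclusion is that of a direct summand.

Composing these maps gives a $P_j$-linear injection $T_j\to T_0$. Let $\varphi_j$ be its restriction to the nonzero direct summand $X_j$ of $T_j$. Then
\[
 0\ne\varphi_j\in\Hom_{B_j}(X_j,T_0)=H^0(E_j(T_0)).
\]
If $\iota_j(\xi)=\sum\xi_a\ot\lambda_a$, then $P_j$-linearity gives
\[
 \varphi_{j+1}(\xi)=\sum\lambda_a\varphi_j(\xi_a)=\Theta_j(\varphi_j)(\xi).
\]
Thus $\varphi_0$ has nonzero image at every stage.
\end{proof}

\begin{proposition}\label{prop:lower}
There is an $R$-module $L$ with $\fd_RL=n$ and $\pd_RL\leq n+1$.
\end{proposition}
\begin{proof}
Let $E=\colim_jE_j(R)$. Its terms are countable direct limits of free modules, so they are flat and have projective dimension at most one. By Lemma~\ref{lem:vanish}, there is an exact sequence
\[
 0\longrightarrow E^0\longrightarrow E^1\longrightarrow\cdots\longrightarrow E^n\longrightarrow L\longrightarrow0,
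\]
where $L=H^n(E)$. By Lemma~\ref{lem:survive}, $\Tor_n^R(L,T_0)=H^0(E\ot_RT_0)\ne0$.
\end{proof}

\section{The upper bound and the zero-dimensional theorem}\label{sec:upper}

\begin{proposition}\label{prop:upper}
Every $R$-module of finite flat dimension has flat dimension at most $n$.
\end{proposition}
\begin{proof}
Let $\fd_RL<\infty$, and let $\mathcal C$ be the class of $R$-modules $Z$ with $\Tor_i^R(L,Z)=0$ for all $i>n$. It suffices to show that $\mathcal C$ contains every finitely presented module. Such a module has the form $M\ot_{U_j}R$, for some $j$ and some finitely generated $U_j$-module $M$. We view $R_j^\circ$-modules as $R$-modules through $R\to R/I_j=R_j^\circ$.

For $i\geq1$ we have $\Tor_{i+1}^R(L,R_j^\circ)\cong\Tor_i^R(L,I_j)$. By \eqref{eq:cut}, the right side has $\Tor_i^R(L,R_j^\circ)$ as a direct summand. These groups vanish for large $i$, so descending induction gives
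\begin{equation}\label{eq:cutvanish}
 \Tor_i^R(L,R_j^\circ)=0=\Tor_i^R(L,R_j^\circ\ot_{A_j}\Omega_j)\qquad(i\geq1).
\end{equation}
By Lemma~\ref{lem:indep} and \eqref{eq:kunneth}, the complex $K^j(U_j,P_{j+1})$ is a free $R_j^\circ$-resolution of $(U_j\ot_{B_j}N_j)\ot T_{j+1}$. Its $n$th syzygy is $R_j^\circ\ot_{A_j}\Omega_j$. Dimension shifting and \eqref{eq:cutvanish} now give
\[
 U_j\ot P_{j+1}\in\mathcal C,\qquad (U_j\ot_{B_j}N_j)\ot T_{j+1}\in\mathcal C.
\]
Both $U_j$ and $U_j\ot_{B_j}N_j$ are nonzero. Apply Lemma~\ref{lem:artin} to the functors $-\ot P_{j+1}$ and $-\ot T_{j+1}$. It shows that $Y\ot P_{j+1}$ and $Y\ot T_{j+1}$ lie in $\mathcal C$ for every finitely generated $U_j$-module $Y$.

Consequently the terms of $K^j(M,P_{j+1})$ lie in $\mathcal C$. So do its homology modules, which are $\Tor_i^{B_j}(M,N_j)\ot T_{j+1}$. Lemma~\ref{lem:resolving} gives
\[
 W=M\ot_{B_j}\Omega_j\ot_{B_{j+1}}P_{j+1}\in\mathcal C.
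\]
Finally, \eqref{eq:cut} yields an exact sequence of $R$-modules
\[
 0\longrightarrow W\oplus(M\ot P_{j+1})\longrightarrow M\ot_{U_j}R\longrightarrow M\ot P_{j+1}\longrightarrow0.
\]
Hence $M\ot_{U_j}R\in\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
For $n=0$ take $k$. For $1\leq n<\infty$, let $R^{(n)}$ be the ring constructed from an $n$-pair. It is stably coherent by Proposition~\ref{prop:coherent}, and $\Fwd(R^{(n)})=n$ by Propositions~\ref{prop:lower} and~\ref{prop:upper}.

For $n=\infty$ put
\[
 R^{(\infty)}=\colim_m\,R^{(1)}\ot\cdots\ot R^{(m)}.
\]
This is a directed union of finite-dimensional local $k$-algebras, so it is local of dimension zero. Repeated application of Proposition~\ref{prop:coherent} shows that each finite tensor product is stably coherent. The transition maps are flat, so $R^{(\infty)}$ is stably coherent. It is faithfully flat over every $R^{(m)}$. Faithfully flat base change preserves flat dimension, and hence $\Fwd(R^{(\infty)})=\infty$.

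In all these rings a finitely generated proper ideal is nilpotent, so the depth is zero.
\end{proof}

\section{Deformation to a one-dimensional domain}\label{sec:domain}

We first deform the chain to a reduced algebra over $V=k[[t]]$. We then replace it by a domain with the same closed fibre.

\begin{definition}
A \emph{split tower} is a sequence $V=O_0\to O_1\to\cdots$ of $V$-algebras, finite and free over $V$, such that each $O_{j+1}[1/t]$ is isomorphic to $O_j[1/t]^{e_j}$ as an $O_j[1/t]$-algebra, for some $e_j\geq1$. Its \emph{closed fibre} is $\colim_jO_j/tO_j$.
\end{definition}

\subsection{Lifting the chain}

\begin{lemma}\label{lem:liftB}
There is a finite free $V$-algebra $\wt B$ with $\wt B/t\wt B=B$ and $\wt B[1/t]\cong k((t))^8$.
\end{lemma}
\begin{proof}
Let $\wt B$ be the quotient of $V[v,x,y,z]$ by
\begin{gather*}
 (z+\alpha v)(z-\alpha v+t),\qquad(z+v)(z-v+t),\\
 (z+\alpha v)x,\qquad(z+v)y,\qquad xy,\qquad x^2-tx,\qquad y^2-ty.
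\end{gather*}
Since $\alpha^2\ne1$, reduction modulo $t$ gives \eqref{eq:B}. The relations are homogeneous in $t,v,x,y,z$. The graded Nakayama lemma over $k[t]$ therefore shows that $\wt B$ is generated by eight elements as a $V$-module.

Put $c=t/(1+\alpha)$. The first two relations vanish at the four distinct points
\[
 (v,z)=(0,0),\quad(0,-t),\quad(c,-\alpha c),\quad(c,-c).
\]
All the relations hold if we take $(x,y)=(0,0)$ at any of these points, or $(x,y)=(t,0)$ at the first or third, or $(x,y)=(0,t)$ at the first or fourth. These eight points give a surjection $\wt B[1/t]\to k((t))^8$. Hence $\wt B$ is free of rank eight, and the surjection is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:liftpair}
For every $n\geq1$ there are finitely generated $\wt B$-modules $\wt X$ and $\wt N$, free over $V$, whose reductions modulo $t$ form an $n$-pair, and such that $\wt X[1/t]$ and $\wt N[1/t]$ are free over $\wt B[1/t]$.
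\end{lemma}
\begin{proof}
Take an $n$-pair $(X,N)$. Let $\wt X$ and $\wt N$ be the kernels of surjections from finite free $\wt B$-modules onto $X$ and $N$. The freeness assertions are clear. Reduction modulo $t$ gives an exact sequence
\[
 0\longrightarrow X\longrightarrow\wt X/t\wt X\longrightarrow X'\longrightarrow0,
\]
where $X'$ is a first syzygy of $X$ over $B$. For $i\geq n$ we have $\Tor_i^B(X',N)=0$, and hence $\Tor_i^B(\wt X/t\wt X,N)\cong\Tor_i^B(X,N)$. Thus $(\wt X/t\wt X,N)$ is an $n$-pair. Now repeat the argument in the second variable.
\end{proof}

From now on, $R^{(n)}$ is constructed from the pair of Lemma~\ref{lem:liftpair}. For $G$ and $H$ we take the reductions modulo $t$ of resolutions $\wt G\to\wt X$ and $\wt H\to\wt N$ by finite free $\wt B$-modules. The ring $R^{(\infty)}$ is formed from these $R^{(n)}$.

\begin{proposition}\label{prop:tower}
For $1\leq n\leq\infty$, the ring $R^{(n)}$ is the closed fibre of a split tower.
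\end{proposition}
\begin{proof}
Let $n$ be finite. Put $\wt A=\wt B\ot_V\wt B$. The complex $\wt H\ot_V\wt G$ is a free $\wt A$-resolution of $\wt N\ot_V\wt X$. Let $\wt\Omega$ be its $n$th syzygy, and put $\wt\Lambda=\wt\Omega\oplus\wt A$. This module is free over $V$ and reduces to $\Lambda_j$. The module $(\wt N\ot_V\wt X)[1/t]$ is free over $\wt A[1/t]$, which is a product of fields. Hence $\wt\Lambda[1/t]$ has constant rank, and we may fix an isomorphism $\wt\Lambda[1/t]\cong\wt A[1/t]^r$.

Let $*$ be the componentwise product on this module. For large $e$ we have $t^e(\wt\Lambda*\wt\Lambda)\subseteq t\wt\Lambda$. Make $\wt C=\wt A\oplus\wt\Lambda$ into an $\wt A$-algebra by setting $\lambda\mu=t^e(\lambda*\mu)$ for $\lambda,\mu\in\wt\Lambda$. Then $\wt C/t\wt C=C_j$. After inverting $t$, multiplication by $t^e$ identifies the new product on $\wt\Lambda[1/t]$ with $*$. Therefore
\[
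 \wt C[1/t]\cong\wt A[1/t]^{r+1}.
\]

Define $\wt U_0=\wt B$ and $\wt U_{j+1}=\wt U_j\ot_{\wt B}\wt C$, following the pattern of Section~\ref{sec:chain}. Then
\[
 \wt U_j/t\wt U_j=U_j,\qquad \wt U_{j+1}[1/t]\cong\wt U_j[1/t]^{8(r+1)}.
\]
It remains to prove freeness over $V$. Suppose that $\wt U_j$ is $V$-free, and let $Q_\bullet$ be a free $\wt B$-resolution of it. The complex $Q_\bullet\ot_{\wt B}\wt C$ consists of free $V$-modules, and its reduction modulo $t$ computes $\Tor_*^{B_j}(U_j,C_j)$. By universal coefficients, $\Tor_1^V(\wt U_{j+1},k)$ is a quotient of $\Tor_1^{B_j}(U_j,C_j)$. The latter group is zero for $j=0$. For $j>0$ it is zero by Lemma~\ref{lem:indep}(iii), because $C_j$ is a direct summand of $P_j$. Thus $\wt U_{j+1}$ is $V$-free, and $V\to\wt U_0\to\wt U_1\to\cdots$ is a split tower.

Denote this tower by $O^{(n)}_\bullet$. For $n=\infty$, take $O_j=O_j^{(1)}\ot_V\cdots\ot_VO_j^{(j)}$.
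\end{proof}

\subsection{Passing to a domain}

\begin{lemma}\label{lem:domain}
The closed fibre of a split tower is isomorphic to $D/tD$, for some domain $D$ that contains $k[t]_{(t)}$ and is integral over it.
\end{lemma}
\begin{proof}
We construct finite field extensions $k(t)=K_0\subseteq K_1\subseteq\cdots$ with compatible isomorphisms $K_j\ot_{k(t)}k((t))\cong O_j[1/t]$.

Suppose $K_j$ is given. The place $t=0$ splits completely in it. By weak approximation, choose $u\in K_j$ vanishing at every place above $t=0$ and having a simple pole at some other place. Since $k$ is infinite, we may choose distinct $c_1,\ldots,c_{e_j}\in k$. Put
\[
 f(T)=(T-c_1)\cdots(T-c_{e_j})-u.
\]
A root of $f$ has value $-1/e_j$ above the chosen pole, so $f$ is irreducible over $K_j$. By Hensel's lemma, $f$ splits into distinct linear factors over each factor $k((t))$ of $O_j[1/t]$. Thus $K_{j+1}=K_j[T]/(f)$ has the required property.

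Put $D_j=K_j\cap O_j$. Since $K_j$ is dense in $O_j[1/t]$, the lattice $O_j$ has a $V$-basis contained in $K_j$. This is also a basis of $D_j$ over $k[t]_{(t)}$. Hence $D_j/tD_j=O_j/tO_j$, and we take $D=\bigcup_jD_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
For $n=0$ take $k[t]_{(t)}$. Otherwise Proposition~\ref{prop:tower} and Lemma~\ref{lem:domain} give a domain $D$, integral over $k[t]_{(t)}$, with $D/tD=R=R^{(n)}$. Every nonzero prime of $D$ contains $t$. So $D$ is local of dimension one, and every nonzero ideal contains a power of $t$.

The ring $R$ is coherent and is finitely presented as a $D$-module. It is therefore a coherent $D$-module, and so is every $D/t^aD$. If a finitely generated ideal $J$ contains $t^a$, then $J/t^aD$ is finitely presented, and hence so is $J$. Thus $D$ is coherent. If this ideal $J$ is proper, then it is nilpotent modulo $t^a$, and
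\[
 \Ext_D^1(D/J,D)\cong\Hom_D(D/J,D/t^aD)\ne0.
\]
Hence $\depth D=1$.

Let $L$ be a nonzero $R$-module with $\fd_RL=m<\infty$. Then $\fd_DL\leq m+1$. Choose an $R$-module $Z$ with $\Tor_m^R(L,Z)\ne0$. In the spectral sequence
\[
 \Tor_p^R(L,\Tor_q^D(R,Z))\Longrightarrow\Tor_{p+q}^D(L,Z),
\]
the inner Tor is $Z$ for $q=0,1$ and is zero otherwise. It follows that $\Tor_{m+1}^D(L,Z)\cong\Tor_m^R(L,Z)$. Thus $\fd_DL=m+1$, and $\Fwd(D)\geq n+1$.

For the reverse inequality we may assume $n<\infty$. Let $L'$ be a first syzygy of a $D$-module of finite flat dimension. Since $L'$ is torsion-free, a finite flat resolution of $L'$ remains exact modulo $t$. Hence $\fd_R(L'/tL')\leq n$, and $\Tor_i^D(L',Z)=0$ for all $i>n$ and all $R$-modules $Z$. For every nonzero ideal $J$, the module $D/J$ has a finite filtration whose factors are $R$-modules. Therefore $\fd_DL'\leq n$, and $\Fwd(D)\leq n+1$.
\end{proof}

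\section{Dualizing complexes and consequences}\label{sec:dual}

In this section $R$ is an arbitrary coherent ring. Complexes are graded homologically. We write $\sup W$ and $\inf W$ for the largest and smallest degrees in which $W$ has nonzero homology.

\begin{definition}
A \emph{dualizing complex} over $R$ is a bounded complex $\omega$ with finitely presented homology and the following property. For every finitely presented module $M$, the complex $M^\dagger=\RHom_R(M,\omega)$ has bounded homology, and the natural map $M\to\RHom_R(M^\dagger,\omega)$ is a quasi-isomorphism.
\end{definition}

By coherence, a complex with bounded, finitely presented homology has a bounded below resolution by finite free modules. Hence $M^\dagger$ has finitely presented homology, and dualizing complexes localize. The following proof adapts the methods of Foxby and Avramov \cite{Foxby,AF}. It uses a suitable finitely generated ideal where the Noetherian arguments use the maximal ideal.

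\begin{proof}[Proof of Theorem~\ref{thm:dual}]
By Lemma~\ref{lem:easy}, only the upper bound is needed. Let $L\ne0$ have finite flat dimension $s$. Choose a finitely presented module $M$ and a nonzero element $h\in\Tor_s^R(L,M)$. Localize at a prime $\p$ minimal over the annihilator of $h$. We may then assume that $(R,\p)$ is local with a dualizing complex $\omega$, and that every element of $\p$ has a power killing $h\ne0$. We must show $s\leq\depth R$.

Put $a=\inf\omega$ and $b=\inf M^\dagger$. The modules $H_a(\omega)$ and $H_b(M^\dagger)$ have finite presentation matrices with entries in $\p$. Let $J$ be the ideal generated by these entries. Modulo $J$, both modules become nonzero and free. For a complex $W$ with bounded homology, put
\[
 \sigma(W)=\sup\RHom_R(R/J,W).
\]
For $Y=\omega$ and for $Y=M^\dagger$, we claim that
\begin{equation}\label{eq:sigma}
 \sup\RHom_R(R/J,\RHom_R(Y,W))=\sigma(W)-\inf Y.
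\end{equation}
Indeed, the complex on the left is $\RHom_R(Y,W')$, with $W'=\RHom_R(R/J,W)$. If $W'$ is acyclic, both sides are $-\infty$. Otherwise the homology of $\RHom_R(Y,W')$ vanishes above degree $\sup W'-\inf Y$, and in that degree it is $\Hom_R(H_{\inf Y}(Y),H_{\sup W'}(W'))$. This group is nonzero by the choice of $J$, since $J$ kills the homology of $W'$.

Biduality gives $R\simeq\RHom_R(\omega,\omega)$ and $M\simeq\RHom_R(M^\dagger,\omega)$. Tensor these with a finite flat resolution of $L$. The first arguments have resolutions by finite free modules, so we obtain
\[
 L\simeq\RHom_R(\omega,L\lot_R\omega),\qquad
 L\lot_RM\simeq\RHom_R(M^\dagger,L\lot_R\omega).
\]
Now \eqref{eq:sigma} gives
\begin{align*}
 \sigma(R)&=\sigma(\omega)-a,&\sigma(L)&=\sigma(L\lot_R\omega)-a,\\
 \sigma(M)&=\sigma(\omega)-b,&\sigma(L\lot_RM)&=\sigma(L\lot_R\omega)-b.
\end{align*}
The number $\sigma(\omega)$ is finite, because $(R/J)^\dagger\ne0$. A power of $J$ kills $h$, so $\sigma(L\lot_RM)=s$. Finally, $\sigma(L)\leq0$ and $\sigma(M)\leq0$, since $L$ and $M$ are modules. Therefore
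\[
 s\leq a-b=\sigma(M)-\sigma(R)\leq-\sigma(R)=\grade J\leq\depth R.
\]

For the last assertion, write $R=Q/\mathfrak a$, where $Q$ is a polynomial ring in finitely many variables over a Pr\"ufer domain and $\mathfrak a$ is finitely generated. The ring $Q$ is coherent \cite[Corollary 7.3.4]{GlazBook} and has finite weak global dimension. Thus $R$ is coherent, and every finitely presented $R$-module $M$ is a perfect complex over $Q$. Put $\omega=\RHom_Q(R,Q)$. Adjunction gives $M^\dagger\simeq\RHom_Q(M,Q)$, and biduality for perfect complexes shows that $\omega$ is dualizing.
\end{proof}

Every Artinian local ring is a quotient of a regular local ring, by Cohen's structure theorem. Our two theorems show that the coherent analogue is false. Recall that a coherent ring is \emph{regular} if every finitely presented module has finite projective dimension.

\begin{corollary}
For $n\geq1$, the rings of Theorem~\ref{thm:main} have no dualizing complex. Neither of them is a quotient of a coherent regular ring by a finitely generated ideal.
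\end{corollary}
\begin{proof}
They violate \eqref{eq:AB}, so the first assertion follows from Theorem~\ref{thm:dual}. The last paragraph of its proof constructs a dualizing complex for any quotient of the stated kind.
\end{proof}

For a Noetherian ring, the supremum of the finite projective dimensions of modules equals the Krull dimension \cite{Bass,RG}. For coherent rings of finite Krull dimension it need not even be finite.

\begin{corollary}
There are a zero-dimensional stably coherent local ring and a one-dimensional coherent local domain, each having modules of arbitrarily large finite projective dimension.
\end{corollary}
\begin{proof}
Extend the module of Proposition~\ref{prop:lower} from $R^{(n)}$ to $R^{(\infty)}$. It has flat dimension $n$ and projective dimension at most $n+1$. Over the domain $D$ with $D/tD=R^{(\infty)}$, the same module has flat dimension $n+1$ and projective dimension at most $n+2$.
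\end{proof}

\end{document}
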